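\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof that Asymptotic Profiles of\\
Homogeneous Gradient Flows are Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the gradient flow of a coercive, absolutely $p$-homogeneous convex
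functional on a Hilbert space. Bungert and Burger showed that its asymptotic
profiles are eigenfunctions of the subdifferential, both when the flow vanishes
in finite time ($p<2$) and when it does not ($p\geq2$). We give a short proof of
this theorem under the original hypotheses. It combines the classical
monotonicity of the Rayleigh quotient with one integration of the subgradient
inequality up to the extinction time. The result is an approximate eigenvalue
inequality that holds at every time, so no convergence of subgradients is
needed. The same few lines cover all $p\geq1$ and all rescalings.
\end{abstract}

\section{Introduction}

The subject of this note is the behavior near extinction of the gradient flow
\begin{equation}\label{GF}\tag{GF}
\begin{cases}
\partial_tu+\partial J(u)\ni0,\\
u(0)=f,
\end{cases}
\end{equation}
where $J$ is a convex functional on a real Hilbert space $\H$ and is absolutely
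homogeneous of degree $p\geq1$. Standard examples are
\[
\partial_tu=\operatorname{div}\bigl(|\nabla u|^{p-2}\nabla u\bigr)
\qquad\text{and}\qquad
\partial_tu=\Delta\bigl(|u|^{p-2}u\bigr),
\]
posed in $L^2$ and $H^{-1}$, respectively, and their nonlocal variants. They
include the total variation flow and the fast diffusion, heat, and porous medium
equations.

If $J$ is coercive, the solution decays to zero. One then divides it by a
decaying factor $a(t)$ and asks which shapes $w_*$ appear in the limit. The main
theorem of Bungert and Burger \cite[Sects.~2.5 and~2.6]{BB} says that these
\emph{asymptotic profiles} solve the eigenvalue problem
$\lambda w_*\in\partial J(w_*)$. Our objective is to prove this as directly as
possible.

Results of this kind were first obtained for particular equations, for instance
for fast diffusion \cite{BH} and for the total variation flow \cite{ACDM}. In
the abstract setting, decay rates and profiles for $p\geq2$ go back to
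\cite{GM,V} (we follow the account of these papers in \cite{BB}), and the case
$p=1$ was treated in \cite{BBCN}. Related flows in Banach spaces were analyzed in
\cite{HL} by compactness of families of trajectories. A survey is given in
\cite{BB2}.

The proof in \cite{BB}, which covers all $p\geq1$, aims at the strong convergence
of the rescaled subgradients. It derives a dissipation identity for $w=u/a$,
establishes a priori bounds for $w$, and deduces that the residual
$a^{1-p}\partial_tu+\lambda w$ tends to zero. This is done separately for $p<2$
and $p\geq2$. The last step is delicate: the identity bounds a weighted time
integral of the squared residual, which by itself gives decay only along
\emph{some} sequence of times. A further argument is needed to reach the sequence
along which $w$ converges.

\subsection{Contributions and Outline}

We avoid the residual altogether. Let $\mu$ be the limit of the Rayleigh quotient
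along the flow. Integrating the subgradient inequality from time $t$ to the
extinction time, we obtain
\begin{equation}\label{eq:intro}
\mu\Bigl\langle\frac{u(t)}{\norm{u(t)}},v\Bigr\rangle
\leq J(v)+\Bigl(1-\frac1p\Bigr)\mu
\qquad\text{for all }v\in\H .
\end{equation}
This inequality contains no subgradient, and its right-hand side does not depend
on $t$. In the limit it is the eigenvalue equation. The proof needs no evolution
equation for the rescaled solution, no compactness of trajectories, and no case
distinction in $p$. The cases enter only when we compute the length of the
profile for the particular rescaling chosen in \cite{BB}.

Two ingredients come from earlier work. The monotonicity of the Rayleigh quotient
and the decay rates it implies are classical \cite{BH,GM,V,BB}, and we include
their short proofs. The closest precedent for \eqref{eq:intro} is
\cite[Sect.~6]{BBCN}. There, for $p=1$, the profile is a limit of time averages
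of subgradients, all of which lie in the fixed convex set $\partial J(0)$. For
$p>1$ this set is $\{0\}$ and the observation does not apply. Our contribution is
a form of the averaging argument that works for every $p$; see
Remark~\ref{rem:average}.

Section~\ref{sec:setup} fixes the assumptions. Sections~\ref{sec:separable}
to~\ref{sec:rates} define the profiles and determine the decay of $\norm{u(t)}$.
Section~\ref{sec:key} contains the new argument. The two halves of the theorem of
\cite{BB} are then read off in Sections~\ref{sec:finite} and~\ref{sec:infinite},
and Section~\ref{sec:ground} treats ground states and the existence of profiles.
The only result we use without proof is Brezis' existence theorem, which is
stated in the appendix.

\subsection{Setting and Assumptions}\label{sec:setup}

Our hypotheses are those of \cite{BB}. The functional
$J:\H\to\R\cup\{\infty\}$ is convex and lower semicontinuous, has dense domain,
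and satisfies, for some $p\geq1$,
\[
J(0)=0,\qquad J(cv)=|c|^pJ(v)\quad\text{for all }c\neq0,\ v\in\H .
\]
Since $J$ is even and convex, $J\geq J(0)=0$. We write
$\calN(J):=\{v:J(v)=0\}$ and $\H_0:=\calN(J)^\perp\setminus\{0\}$. We assume
$f\in\H_0$ and the coercivity condition
\begin{equation}\label{eq:coercive}
\lambda_1:=\inf_{v\in\H_0}\frac{pJ(v)}{\norm v^p}>0 .
\end{equation}
The quotient in \eqref{eq:coercive} is the \emph{Rayleigh quotient}, and its
minimizers over $\H_0$ are the \emph{ground states}.

Recall that $\zeta\in\partial J(u)$ means $J(u)+\ip{\zeta}{v-u}\leq J(v)$ for all
$v\in\H$. Every such $\zeta$ has the following properties, each checked in one
line in Appendix~\ref{app:sub}:
\begin{align}
\ip\zeta u&=pJ(u),\label{eq:euler}\\
\ip\zeta v&\leq J(v)+(p-1)J(u)&&\text{for all }v\in\H,\label{eq:sub}\\
\ip\zeta v&=0&&\text{for all }v\in\calN(J),\label{eq:orth}\\
c^{p-1}\zeta&\in\partial J(cu)&&\text{for all }c>0.\label{eq:scale}
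\end{align}

From now on $u$ is the solution of \eqref{GF} given by Theorem~\ref{thm:brezis},
and $\zeta:=-u'$. By \eqref{eq:orth}, $u(t)$ stays in $\calN(J)^\perp$. By
\eqref{eq:euler}, $(\norm u^2)'=-2pJ(u)\leq0$. Thus there is an \emph{extinction
time} $T\in(0,\infty]$ such that $u(t)\in\H_0$ for $t<T$ and $u(t)=0$ for
$t\geq T$. Limits $t\to T$ are taken from below, and convergence in $\H$ always
means convergence in norm.

\section{Analysis of the Flow near Extinction}

\subsection{Separable Solutions and Profiles}\label{sec:separable}

If $\lambda f\in\partial J(f)$ with $\lambda>0$, then \eqref{eq:scale} shows that
$u(t)=a(t)f$ for $t<T$, where $a'=-\lambda a^{p-1}$ and $a(0)=1$. Explicitly,
\begin{equation}\label{eq:a}
a(t)^{2-p}=1-(2-p)\lambda t\quad(p\neq2),\qquad
a(t)=e^{-\lambda t}\quad(p=2).
\end{equation}
The same function is used in \cite{BB} to rescale general solutions.

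\begin{definition}[Asymptotic profiles]\label{def:profile}
Let $a$ be given by \eqref{eq:a} with
\[
\lambda:=\frac1{(2-p)T}\quad\text{if }p<2,\qquad
\lambda:=\lambda_1\norm f^{p-2}\quad\text{if }p\geq2,
\]
and let $w(t):=u(t)/a(t)$ for $0\leq t<T$. An element $w_*\in\H$ is an
\emph{asymptotic profile} if $w(t_n)\to w_*$ for some sequence $t_n\to T$.
\end{definition}

Proposition~\ref{prop:rates} shows that $T<\infty$ for $p<2$, so the definition
makes sense.

\subsection{Dissipation}

On $(0,T)$ we introduce the length, the direction, and the Rayleigh quotient of
the solution,
\[
r:=\norm u,\qquad z:=\frac ur,\qquad \Lambda:=\frac{pJ(u)}{r^p}=pJ(z).
\]
By Theorem~\ref{thm:brezis}, these functions are locally Lipschitz on $(0,T)$.

\begin{lemma}[Dissipation]\label{lem:diss}
Almost everywhere on $(0,T)$,
\begin{equation}\label{eq:diss}
r'=-\Lambda r^{p-1}\qquad\text{and}\qquad\Lambda'\leq0 .
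\end{equation}
As $t\to T$, the quotient $\Lambda(t)$ decreases to a limit $\mu\geq\lambda_1$,
and $r(t)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $r'=-\ip\zeta z=-\Lambda r^{p-1}$. Differentiating
$\Lambda r^p=pJ(u)$ and using $J(u)'=-\norm\zeta^2$, we get
\[
r^p\Lambda'=-p\Lambda r^{p-1}r'-p\norm\zeta^2
=p\bigl(\ip\zeta z^2-\norm\zeta^2\bigr)\leq0 .
\]
The bound $\mu\geq\lambda_1$ follows from \eqref{eq:coercive}. If $T<\infty$,
then $r(t)\to0$ by continuity. If $T=\infty$, then $r'\leq-\lambda_1r^{p-1}$
rules out a positive limit.
\end{proof}

\subsection{Extinction Time and Decay Rates}\label{sec:rates}

Since $r$ is continuous at $0$, the first equation in \eqref{eq:diss} integrates
to
\begin{equation}\label{eq:r}
r(t)^{2-p}=\norm f^{2-p}-(2-p)\int_0^t\Lambda\dd s\quad(p\neq2),\qquad
r(t)=\norm f\,e^{-\int_0^t\Lambda\dd s}\quad(p=2)
\end{equation}
for $0<t<T$. In particular, $\Lambda$ is integrable near $0$.

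\begin{proposition}[Extinction time and exact rates]\label{prop:rates}
If $p<2$, then
\[
T\leq\frac{\norm f^{2-p}}{(2-p)\mu}<\infty
\qquad\text{and}\qquad
\lim_{t\to T}\frac{r(t)^{2-p}}{T-t}=(2-p)\mu .
\]
If $p\geq2$, then $T=\infty$. As $t\to\infty$, we have $r(t)^{2-p}/t\to(p-2)\mu$
for $p>2$, and $(\log r(t))/t\to-\mu$ for $p=2$.
\end{proposition}

\begin{proof}
For $p<2$, letting $t\to T$ in \eqref{eq:r} gives
$\norm f^{2-p}=(2-p)\int_0^T\Lambda\dd s\geq(2-p)\mu T$, and hence
$r(t)^{2-p}=(2-p)\int_t^T\Lambda\dd s$. For $p\geq2$, \eqref{eq:r} and $r\to0$
force $\int_0^T\Lambda\dd s=\infty$. As $\Lambda$ is non-increasing and
integrable near $0$, this means $T=\infty$. All three limits now follow from
$\Lambda(t)\to\mu$.
\end{proof}

\subsection{Integration up to the Extinction Time}\label{sec:key}

We come to the main step. It uses Lemma~\ref{lem:diss}, but not the decay rates.

\begin{lemma}[Integrated subgradient inequality]\label{lem:key}
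For all $t\in(0,T)$ and $v\in\H$,
\begin{equation}\label{eq:key}
\mu\ip{z(t)}{v}\leq J(v)+\Bigl(1-\frac1p\Bigr)\mu .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $J(v)<\infty$. Put $K:=J(v)/\mu+1-1/p$. By \eqref{eq:scale},
$r^{1-p}\zeta\in\partial J(z)$. Hence \eqref{eq:sub}, $J(v)\geq0$, and
$\Lambda\geq\mu$ give, almost everywhere on $(0,T)$,
\[
-\ip uv'=\ip\zeta v
\leq r^{p-1}\Bigl(J(v)+\Bigl(1-\frac1p\Bigr)\Lambda\Bigr)
\leq K\Lambda r^{p-1}=-Kr' .
\]
Integrate from $t$ to $T$, where both $u$ and $r$ tend to zero. This yields
$\ip{u(t)}v\leq Kr(t)$, which is \eqref{eq:key}.
\end{proof}

\begin{theorem}[Limits under arbitrary rescalings]\label{thm:any}
Let $t_n\to T$ and $c_n>0$, and suppose that $c_nu(t_n)\to w_*\neq0$. Then
\begin{equation}\label{eq:eigen}
\mu\norm{w_*}^{p-2}w_*\in\partial J(w_*).
\end{equation}
\end{theorem}

\begin{proof}
We have $z(t_n)\to z_*:=w_*/\norm{w_*}$. Lower semicontinuity gives
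$J(z_*)\leq\lim_n\Lambda(t_n)/p=\mu/p$, and \eqref{eq:key} passes to the limit.
Since $\norm{z_*}=1$, every $v\in\H$ satisfies
\[
J(z_*)+\ip{\mu z_*}{v-z_*}
\leq\frac\mu p+J(v)+\Bigl(1-\frac1p\Bigr)\mu-\mu=J(v).
\]
Thus $\mu z_*\in\partial J(z_*)$, and \eqref{eq:scale} with $c=\norm{w_*}$ gives
\eqref{eq:eigen}.
\end{proof}

\begin{remark}[Averaging]\label{rem:average}
The proof of Lemma~\ref{lem:key} writes $z(t)$ as the average of the vectors
$\zeta(s)/|r'(s)|$ with respect to the probability measure
$|r'(s)|\dd s/r(t)$ on $(t,T)$. These vectors lie in one closed convex set, the
one described by \eqref{eq:key}. For $p=1$ this set is $\mu^{-1}\partial J(0)$,
which is the link with \cite{BBCN}.
\end{remark}

\begin{remark}[An estimate without compactness]
Inequality \eqref{eq:key} can be rewritten as
\[
J(z(t))+\ip{\mu z(t)}{v-z(t)}\leq J(v)+\frac{\Lambda(t)-\mu}p
\qquad\text{for all }v\in\H .
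\]
So $z(t)$ solves the eigenvalue problem up to a Fenchel duality gap of at most
$(\Lambda(t)-\mu)/p$, whether or not a profile exists. Duality gaps as a measure
of approximate eigenfunctions are studied in \cite{LFT}.
\end{remark}

\subsection{Case I: Finite Extinction Time}\label{sec:finite}

To obtain the statements of \cite{BB}, it remains to compute $\norm{w_*}$ and
insert it into \eqref{eq:eigen}.

\begin{theorem}[Profiles for $p<2$]\label{thm:finite}
Let $1\leq p<2$. Every asymptotic profile satisfies
$\lambda w_*\in\partial J(w_*)$ and $0<\norm{w_*}\leq\norm f$. More precisely,
$\norm{w_*}^{2-p}=(2-p)T\mu$.
\end{theorem}

\begin{proof}
Here $a(t)^{2-p}=(2-p)\lambda(T-t)$, so Proposition~\ref{prop:rates} gives
\[
\norm{w_*}^{2-p}=\lim_{t\to T}\frac{r(t)^{2-p}}{(2-p)\lambda(T-t)}
=\frac\mu\lambda=(2-p)T\mu\leq\norm f^{2-p}.
\]
Hence $w_*\neq0$ and $\mu\norm{w_*}^{p-2}=\lambda$. Apply Theorem~\ref{thm:any}.
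\end{proof}

\subsection{Case II: Infinite Extinction Time}\label{sec:infinite}

\begin{theorem}[Profiles for $p\geq2$]\label{thm:infinite}
Let $p\geq2$. Every asymptotic profile satisfies $\lambda w_*\in\partial J(w_*)$
and $\norm{w_*}\leq\norm f$. If $p>2$, then $w_*\neq0$ and
$\norm{w_*}^{p-2}=(\lambda_1/\mu)\norm f^{p-2}$. If $p=2$, then $w_*=0$ or
$\mu=\lambda_1$.
\end{theorem}

\begin{proof}
For $p>2$, Proposition~\ref{prop:rates} gives
\[
\lim_{t\to\infty}\norm{w(t)}^{2-p}
=\lim_{t\to\infty}\frac{r(t)^{2-p}}{1+(p-2)\lambda t}=\frac\mu\lambda .
\]
Hence $\norm{w_*}^{p-2}=\lambda/\mu=(\lambda_1/\mu)\norm f^{p-2}$, which is
positive and at most $\norm f^{p-2}$. Apply Theorem~\ref{thm:any}.

For $p=2$ we have $\lambda=\lambda_1$, and \eqref{eq:r} gives
$\norm{w(t)}\leq\norm fe^{-(\mu-\lambda_1)t}\leq\norm f$. If $w_*\neq0$, this
forces $\mu=\lambda_1=\lambda$, and Theorem~\ref{thm:any} applies. If $w_*=0$,
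the inclusion reads $0\in\partial J(0)$, which holds because $J\geq J(0)$.
\end{proof}

\subsection{Ground States and Existence of Profiles}\label{sec:ground}

The ground state criteria of \cite{BB} follow at once.

\begin{corollary}[Ground states]
A nonzero asymptotic profile $w_*$ is a ground state if and only if
$\mu=\lambda_1$. For $p<2$ this is equivalent to
$\norm{w_*}^{2-p}=(2-p)\lambda_1T$, and for $p>2$ to $\norm{w_*}=\norm f$. For
$p=2$ it is always the case.
\end{corollary}

\begin{proof}
Since $\calN(J)^\perp$ is closed, $w_*\in\H_0$. By \eqref{eq:eigen} and
\eqref{eq:euler}, its Rayleigh quotient equals $\mu$. The rest is contained in
Theorems~\ref{thm:finite} and~\ref{thm:infinite}.
\end{proof}

\begin{corollary}[Existence]
Suppose that the sublevel sets of $\norm\cdot+J$ are relatively compact in $\H$.
Then every sequence $t_n\to T$ has a subsequence along which $w(t_n)$ converges.
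\end{corollary}

\begin{proof}
The proofs of Theorems~\ref{thm:finite} and~\ref{thm:infinite} show that
$\norm{w(t)}$ is bounded as $t\to T$. Hence so is
$J(w(t))=\Lambda(t)\norm{w(t)}^p/p$.
\end{proof}

\section*{Open Problems}
\begin{itemize}
\item The integration in Lemma~\ref{lem:key} uses that $\partial_tu$ enters
\eqref{GF} linearly. Is there an analogue of \eqref{eq:key} for the doubly
nonlinear flows considered in \cite{HL,BB2}?
\item For homogeneous monotone operators that are not subdifferentials
(cf.~\cite[Sect.~3]{BB}), a profile need not be an eigenfunction. For which of
these operators does an inequality like \eqref{eq:key} hold?
\end{itemize}

\appendix
\section*{Appendix}

\section{Subgradients of Homogeneous Functionals}\label{app:sub}

We verify the standard facts \eqref{eq:euler}--\eqref{eq:scale}. Let
$\zeta\in\partial J(u)$, so that $J(u)<\infty$.
\begin{itemize}
\item Testing with $v=cu$ shows that $c\mapsto c^pJ(u)-c\ip\zeta u$ is minimal on
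$(0,\infty)$ at $c=1$. Its derivative vanishes there, which is \eqref{eq:euler}.
\item Inserting \eqref{eq:euler} into the definition of $\partial J(u)$ gives
\eqref{eq:sub}.
\item For $v\in\calN(J)$, \eqref{eq:sub} gives $c\ip\zeta v\leq(p-1)J(u)$ for all
$c\in\R$, and hence \eqref{eq:orth}.
\item Multiplying the defining inequality by $c^p$ gives
$J(cu)+\ip{c^{p-1}\zeta}{cv-cu}\leq J(cv)$ for all $v\in\H$, which is
\eqref{eq:scale}.
\end{itemize}

\section{Well-Posedness of the Gradient Flow}

\begin{theorem}[Brezis {\cite[Th\'eor\`emes 3.1 and 3.2]{Brezis}}]\label{thm:brezis}
Let $J:\H\to\R\cup\{\infty\}$ be proper, convex, and lower semicontinuous, and
let $f$ lie in the closure of its domain. There is a unique continuous
$u:[0,\infty)\to\H$ with $u(0)=f$ that is locally Lipschitz on $(0,\infty)$ and
satisfies $-u'(t)\in\partial J(u(t))$ for almost every $t>0$. Moreover,
$t\mapsto J(u(t))$ is finite and locally Lipschitz on $(0,\infty)$, and
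\[
\frac{\mathrm d}{\mathrm dt}J(u(t))=-\norm{u'(t)}^2
\qquad\text{for almost every }t>0 .
\]
\end{theorem}

\end{document}
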